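\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dtr}{d^2r\,}
\newcommand{\lap}{\nabla^2}
\newtheorem{property}{Property}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Thermodynamic Selection of the Tsallis Index $q=1/2$\\
for Two-Dimensional Euler Turbulence in a Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Restricted Minimum Enstrophy profiles of a relaxed electron plasma
column are known to make the Tsallis entropy $S_{1/2}$ stationary. We
determine when they maximize it, and what distinguishes the index $1/2$.
We prove that the enstrophy is the only smooth, strictly convex Casimir
functional whose free energy has no metastable state at rotation
frequencies below the diocotron frequency. This frequency cannot be
raised. We also prove that the profile $J_0(\kappa r)-J_0(\kappa r_0)$,
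cut off at radius $r_0$ in the unit disk, maximizes $S_{1/2}$ among all
nonnegative densities with its mass, energy and angular momentum if and
only if $J_0(\kappa r_0)+r_0^2J_2(\kappa r_0)\geq 0$. Above an explicit
critical energy, every maximizer lies off the axis.
\end{abstract}

\section{Introduction}

A strongly magnetized column of electrons inside a conducting cylinder
moves like the vorticity of an ideal planar fluid. Huang and
Driscoll~\cite{hd} observed that a hollow column relaxes to a long-lived,
monotone profile, which is well described by minimizing the enstrophy at
fixed mass, energy and angular momentum. Because the resulting Bessel
function can become negative, they cut it off at a finite radius. This is
the Restricted Minimum Enstrophy (RME) model. Boghosian~\cite{bog} then
showed that the same profiles, cutoff included, follow from the entropy
$S_q$ of Tsallis~\cite{tsallis} with $q=1/2$.

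That derivation leaves two questions open. The first is whether the RME
profile really maximizes $S_{1/2}$. Only the first variation was
computed, and the energy constraint is not convex, so another density may
have the same invariants and more entropy. The second, raised at the end
of Ref.~\cite{bog}, is whether the value $q=1/2$ can be recognized
without reference to the experiment.

In this paper we answer the first question completely, and give a
thermodynamic answer to the second. The key quantity is the rotation
frequency of the frame in which the equilibrium is at rest, compared with
the frequency of the fundamental diocotron mode. Below that frequency,
the free energy built on the enstrophy has exactly one local minimum at
every temperature, namely the RME state (Theorem~\ref{t:unique}). Every
other entropy, including Boltzmann's and every $S_q$ with $q>0$,
$q\neq1/2$, has false local minima in the same range
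(Theorem~\ref{t:select}). These facts lead to the exact region of
energies and angular momenta in which the RME profile maximizes $S_{1/2}$
(Theorem~\ref{t:micro}). No symmetry is imposed on the competing
densities.

The paper is organized as follows. Section~\ref{s:setup} introduces the
invariants and free energies, and reviews earlier work.
Section~\ref{s:stable} establishes the properties of locally stable
states, the most important being that an off-axis state cannot rotate
slowly. Section~\ref{s:select} uses them to single out $q=1/2$. Finally,
Section~\ref{s:micro} returns to the problem with fixed energy and
angular momentum.

\section{Plasma Columns and Generalized Entropies}
\label{s:setup}

\subsection{Invariants}

We use the units of Ref.~\cite{bog}. A {\it density} is a nonnegative,
square-integrable function $\rho$ on the unit disk $D$. Its potential
satisfies $\lap\Phi=4\pi\rho$, with $\Phi=0$ on the wall, and $\rho$ is
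transported by the velocity $\hat{\bf z}\times\nabla\Phi$. The mass,
angular momentum, energy and enstrophy are
\[
 M=\int\dtr\rho,\qquad L=\int\dtr r^2\rho,\qquad
 H=-\frac12\int\dtr\rho\,\Phi,\qquad Z=\frac12\int\dtr\rho^2 .
\]
We apply $H$ and $Z$ also to functions $h$ of either sign. If $\Phi_h$ is
the potential of $h$, and $\|\cdot\|$ the ${\rm L}^2$ norm, then
$H[h]=\|\nabla\Phi_h\|^2/8\pi$. An axisymmetric flow has angular velocity
$2M$ at the wall. This is also the frequency of the fundamental diocotron
mode, whatever the profile~\cite{levy}.

We write $j_0\approx2.405$ and $j\approx3.832$ for the first positive
zeros of $J_0$ and $J_1$, and set $\beta_1=j^2/4\pi$.

\subsection{Free Energies and Metastability}

By an {\it entropy} we mean a functional $-\int\dtr\psi(\rho)$, where
$\psi$ is continuous on $[0,\infty)$, and is of class $C^3$ with
$\psi''>0$ on $(0,\infty)$. In Ref.~\cite{bog} the observed density is
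$\rho=n^q$, where $n$ is the Tsallis distribution. In terms of $\rho$,
the entropy $S_q$ with $q>0$ corresponds to
\begin{equation}
 \psi_q(\rho)=\frac{\rho^{1/q}-\rho}{1-q},\qquad
 \psi_q''(\rho)=\frac{\rho^{1/q-2}}{q^2},
 \label{eq:psiq}
\end{equation}
with $\psi_1=\rho\ln\rho$. In particular, $S_{1/2}=2M-4Z$.

On densities of a given mass, we define the free energy
\[
 F_{\beta,\lambda}[\rho]=\int\dtr\psi(\rho)-\beta H[\rho]-\lambda L[\rho].
\]
Positive $\beta$ corresponds to negative temperature. We call $\rho$
{\it locally stable} if $F[\rho]$ is finite and $F[\rho+h]\geq F[\rho]$
for every sufficiently small $h$, in the maximum norm, with $\int\dtr h=0$
and $\rho+h\geq0$. We call it {\it metastable} if it is locally stable but
is not a global minimizer.

At an extremum, $\psi'(\rho)$ is equal, wherever $\rho>0$, to
\begin{equation}
 u=\alpha+\lambda r^2-\beta\Phi ,
 \label{eq:u}
\end{equation}
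for some constant $\alpha$. For $\beta\neq0$, such a state rotates rigidly
with frequency $2\lambda/\beta$. By Gauss' theorem, the mean of $u_r$ over
the wall is $2(\lambda-\beta M)$. We therefore call the multipliers {\it
confining} if
\[
 \lambda<\beta M .
\]
For $\beta>0$, this says that the rotation is slower than the diocotron
mode. For $\beta\leq0$, the free energy is convex and has no metastable
states in any case.

We shall use the expansion about the uniform density $\bar\rho=M/\pi$,
whose potential is $M(r^2-1)$. If $\lambda=\beta M$ and $h$ has zero mean,
the linear terms of $\beta H$ and $\lambda L$ cancel, and
\begin{equation}
 F[\bar\rho+h]-F[\bar\rho]=
 \int\dtr\left[\psi(\bar\rho+h)-\psi(\bar\rho)-\psi'(\bar\rho)h\right]
 -\beta H[h].
 \label{eq:unif}
\end{equation}

\subsection{Earlier Variational Results}

Anteneodo and Tsallis~\cite{at} extended the profiles of Ref.~\cite{bog}
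to other values of $q$. Brands et al.~\cite{brands} compared the RME model
with the statistical theory of Miller, Robert and Sommeria, and disputed
its status as a general principle. Naso, Chavanis and Dubrulle~\cite{ncd}
obtained enstrophy minimization by retaining only three constraints in
that theory.

The closest precedent for Theorem~\ref{t:micro} is the work of Chavanis
and Sommeria~\cite{cs}. They classified the minimum-enstrophy states of a
disk when vorticity of either sign is allowed, and found dipolar states at
$\kappa=j$. In that setting the Euler--Lagrange equation is linear. With
the constraint $\rho\geq0$, which produces the cutoff, it becomes a
nonlinear free-boundary problem. For $\lambda\leq0<\beta$, its solutions
are axisymmetric by the method of moving planes~\cite{gnn}, and for
$\beta<\beta_1$ the free energy is convex. Neither argument covers
$0<\lambda<\beta M$ with $\beta>\beta_1$, which is the range we must treat.

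Related free-boundary problems have been solved in the whole plane with
$\lambda=0$~\cite{ccv}, and in two limiting regimes for dipoles in a
half-plane~\cite{ajqz}. For the Boltzmann entropy, Smith and
O'Neil~\cite{so} computed off-axis equilibria and related them to the
diocotron mode. Coti Zelati and Delgadino~\cite{cd} proved uniqueness for
vortex patches in a disk when the angular momentum is left free, and showed
that fixing it can force a loss of symmetry. Finally, Corvellec and
Bouchet~\cite{cb} showed perturbatively that nonquadratic terms in an even
entropy can produce discontinuous transitions and metastability at low
energy.

\section{Locally Stable States of the Enstrophy}
\label{s:stable}

In this section $\psi=\rho^2/2$ and $M=1$, and we put
$\kappa^2=4\pi\beta$. Any other mass, or any other quadratic $\psi$, is
reduced to this case by a rescaling that preserves the sign of
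$\lambda-\beta M$.

\subsection{First and Second Variations}

The Green's function of the disk has a bounded ${\rm L}^2$ norm in each
variable, so $H[\rho]\leq{\rm const}\,\|\rho\|$ on densities of unit mass.
Moreover, $H$, $L$ and $M$ are weakly continuous. Hence
$F_{\beta,\lambda}$ always has a global minimizer. For the same reasons,
if the multipliers converge, then the corresponding minimizers have weak
limit points, and these minimize the limiting free energy.

\begin{property}
\label{p:poincare}
If $h$ has zero mean, then $\beta_1H[h]\leq Z[h]$. Equality holds only for
linear combinations of $J_0(jr)$, $J_1(jr)\cos\theta$ and
$J_1(jr)\sin\theta$, and it holds for all of these.
\end{property}
The claim is that $j^2\|\nabla\Phi_h\|^2\leq\|\lap\Phi_h\|^2$. We expand
the nonaxisymmetric part of $\Phi_h$ in Dirichlet eigenfunctions, whose
lowest eigenvalue is $j^2$. The axisymmetric part has zero slope at the
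wall, so we expand it in radial Neumann eigenfunctions, whose lowest
nonzero eigenvalue is again $j^2$.

Write $u_\pm=\max(\pm u,0)$. We call $\rho$ {\it stationary} if
$\rho=u_+$, with $u$ given by Eq.~(\ref{eq:u}). Then $u$ is constant on the
wall, and
\begin{equation}
 -\lap u=\kappa^2u_+-4\lambda .
 \label{eq:pde}
\end{equation}
By elliptic regularity~\cite{gt}, $u$ belongs to $W^{3,p}(D)$ for all
finite $p$, and so is $C^2$ up to the wall. Let $P=\{u>0\}$, and let $V$
equal $\kappa^2$ on $P$ and zero elsewhere. The derivatives $u_x$ and
$u_\theta$ both satisfy $-\lap f=Vf$. For $h$ of zero mean we have the
exact expansion
\begin{equation}
 F[\rho+h]-F[\rho]=\int\dtr u_-h+Z[h]-\beta H[h].
 \label{eq:exact}
\end{equation}
The first term is nonnegative whenever $\rho+h\geq0$. By
Property~\ref{p:poincare}, for $\beta<\beta_1$ there is therefore only one
stationary state, and it is the global minimizer.

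\begin{property}
\label{p:var}
A locally stable density is stationary, and the form
\[
 B[f]=\int\dtr\left(|\nabla f|^2-Vf^2\right)
\]
is nonnegative for all $f\in W^{1,2}_0(D)$ with $\int_P\dtr f=0$.
\end{property}
To see this, we move a small mass from a set on which $\rho$ is bounded
away from zero to an arbitrary set. This shows that
$\rho+\beta\Phi-\lambda r^2$ equals a constant $\alpha$ where $\rho>0$, and
is at least $\alpha$ elsewhere. Thus $\rho=u_+$. Next,
Eq.~(\ref{eq:exact}) gives $Z[h]\geq\beta H[h]$ for bounded $h$ of zero
mean with compact support in $P$. By approximation, the same holds for all
square-integrable $h$ of zero mean that vanish off $P$. For $\beta\leq0$
the claim about $B$ is trivial. For $\beta>0$, we take $h=f$ on $P$ and
find
\begin{equation}
 \|h\|^2=-\frac1{4\pi}\int\dtr\nabla\Phi_h\cdot\nabla f
 \leq\left(\frac{H[h]}{2\pi}\right)^{1/2}\|\nabla f\|
 \leq\frac{\|h\|\,\|\nabla f\|}{\kappa},
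 \label{eq:dual}
\end{equation}
which gives $B[f]\geq0$.

\subsection{Symmetry}

We consider the axisymmetric states first. For these, every function that
is odd in $x$ has zero integral over $P$.

\begin{property}
\label{p:mono}
Let $\rho$ be stationary and axisymmetric, with $u$ not constant. If $B$
is nonnegative on functions odd in $x$, then $u'(r)\neq0$ for $0<r<1$.
\end{property}
Indeed, $u'$ solves a linear second-order equation with locally bounded
coefficients, so any zero $r_1\in(0,1)$ is simple. Let $f=u_x$ for $r<r_1$,
and $f=0$ otherwise. Then $f$ is odd and $B[f]=0$, so $f$ minimizes $B$
among odd functions. Since $V$ is even, $f$ solves $-\lap f=Vf$ in all of
$D$, and is therefore $C^1$. This contradicts $u''(r_1)\neq0$.

For general states, we say that $u$ is {\it ordered} if, for every
diameter, the difference between $u$ and its mirror image does not change
sign on either half of the disk. The next argument is that of Pacella and
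Weth~\cite{pacella,pw} for equations with convex nonlinearities.

\begin{property}
\label{p:order}
If $\beta>0$ and $\rho$ is locally stable, then $u$ is ordered.
\end{property}
Fix a diameter. If $B$ took negative values on functions supported in each
of the two halves, it would be negative definite on a two-dimensional
space, contrary to Property~\ref{p:var}. Hence $B\geq0$ on
$W^{1,2}_0(D')$ for one half, $D'$. Let $\tilde u$ be the mirror image of
$u$, and let $w=u-\tilde u$, which vanishes on $\partial D'$. Then
\[
 -\lap w=\kappa^2(u_+-\tilde u_+)\leq Vw .
\]
Multiplying by $w_+$ and integrating over $D'$ gives $B[w_+]\leq0$ there.
Thus $w_+$ either vanishes in $D'$, or is a ground state of $-\lap-V$ in
$D'$ and hence positive throughout it.

We now come to the central step.

\begin{property}
\label{p:fast}
Let $\beta>0$, and let $\rho$ be stationary but not axisymmetric, with $u$
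ordered. Then, after a rotation, $u$ is even in $y$ and strictly decreasing
in $\theta\in(0,\pi)$. Moreover $\lambda\geq\beta$, and equality is
possible only if $\beta=\beta_1$.
\end{property}
The first statement is a known consequence of ordering~\cite{brock}, which
we verify for completeness. Let ${\bf p}=\int\dtr u\,{\bf r}$. For a unit
vector ${\bf e}$, let $w$ be the difference between $u$ and its mirror
image in the diameter normal to ${\bf e}$. Then ${\bf p}\cdot{\bf e}$ is
the integral of $w\,{\bf r}\cdot{\bf e}$ over the half-disk
${\bf r}\cdot{\bf e}>0$. Hence $w$ has the sign of ${\bf p}\cdot{\bf e}$
there, and vanishes if ${\bf p}\cdot{\bf e}=0$. Since $u$ is not
axisymmetric, ${\bf p}\neq0$, and we take it along the positive $x$ axis.
Then $u$ is even in $y$, and reflection in the bisector of two angles shows
that $u$ is nonincreasing in $\theta\in(0,\pi)$.

In the upper half-disk $D^+$, the function $\xi=-u_\theta$ is therefore
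nonnegative. It vanishes on $\partial D^+$, is not identically zero, and
satisfies $-\lap\xi=V\xi\geq0$. By the strong maximum principle and Hopf's
lemma, $\xi>0$ in $D^+$ and $\xi_r<0$ on the open arc.

Next, let a tilde denote reflection in the $y$ axis, and let $Q$ be the
first quadrant of the disk. In $Q$ we have $u>\tilde u$, and so
$V\geq\tilde V$. The function $\eta=\xi-\tilde\xi$ vanishes on
$\partial Q$ and satisfies
\begin{equation}
 -\lap\eta-\tilde V\eta=(V-\tilde V)\,\xi\geq0 .
 \label{eq:eta}
\end{equation}
The operator $-\lap-\tilde V$ has the positive ground state $\tilde\xi$ in
$D^+$, with eigenvalue zero. Its lowest eigenvalue in the smaller domain
$Q$ is thus positive, and multiplying Eq.~(\ref{eq:eta}) by $\eta_-$ shows
that $\eta\geq0$. It follows that $\eta$ is superharmonic. Hence either
$\eta\equiv0$, or $\eta_r<0$ on the open arc of $Q$.

We translate these facts into statements about the wall field
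$g(\theta)=u_r(1,\theta)$. For $0<\theta<\pi/2$, define
\[
 G(\theta)=\tfrac12\left[g(\theta)+g(\pi-\theta)\right],\qquad
 \chi(\theta)=\left[g(\pi-\theta)-g(\theta)\right]\cos\theta .
\]
Since $g'=-\xi_r>0$ on $(0,\pi)$, the function $\chi$ is positive and
strictly decreasing. Since $G'=-\eta_r/2$, the function $G$ is constant if
$\eta\equiv0$, and strictly increasing otherwise.

Now we multiply Eq.~(\ref{eq:pde}) by $u_x$ and integrate over $D$.
Because $u$ is constant on the wall, only the term
$\frac12\int_0^{2\pi}d\theta\,g^2\cos\theta$ survives, and it must vanish.
This force balance may be written as
$\int_0^{\pi/2}d\theta\,G\chi=0$. Denoting averages over $(0,\pi/2)$ by
brackets, Chebyshev's inequality for oppositely ordered functions gives
\[
 0=\langle G\chi\rangle\leq\langle G\rangle\langle\chi\rangle
 =2(\lambda-\beta)\langle\chi\rangle .
\]
Thus $\lambda\geq\beta$, and the inequality is strict unless
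$\eta\equiv0$.

Finally, suppose that $\eta\equiv0$, so that $V=\tilde V$ almost everywhere
in $Q$. If $u$ vanished at a point $(r,\theta_0)$ of $D^+$, we would have
$u>0>\tilde u$ at $(r,\theta)$ for $0<\theta<\min(\theta_0,\pi-\theta_0)$.
The same inequalities would hold on an open set, which is impossible. Hence
$u>0$ and $V=\kappa^2$ throughout $D^+$. Then $\xi$ is the Dirichlet ground
state of the half-disk, and $\kappa=j$. This completes the proof.

\subsection{Profiles}
\label{ss:prof}

We call a stationary state {\it decreasing} if it is axisymmetric, with
$u'<0$ for $0<r<1$. Such a state has $\lambda\leq\beta$, since
$u'(1)=2(\lambda-\beta)$. On its support it satisfies
$\lap\rho+\kappa^2\rho=4\lambda$, so its density determines its
multipliers. It is equal to $\nu J_0(\kappa r)$ plus a constant, cut off at
the first zero if that zero lies inside the wall. (The Bessel function
becomes $I_0$ for $\beta<0$, and a parabola for $\beta=0$.) These are the
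profiles of Ref.~\cite{hd}.

For $\beta>0$, the cutoff profile is
\begin{equation}
 \rho=\nu\left[J_0(\kappa r)-J_0(z)\right]\quad(r\leq r_0),\qquad
 \rho=0\quad(r\geq r_0),
 \label{eq:rme}
\end{equation}
where $z=\kappa r_0$. It is nonnegative only if $z\leq j$. We define
\[
 k(z)=-\frac{J_0(z)}{J_2(z)},\qquad \tau(z)=\frac{k(z)}{z^2}.
\]
Unit mass requires $\pi\nu r_0^2J_2(z)=1$, and the Helmholtz equation
requires $4\lambda=-\kappa^2\nu J_0(z)$. Hence
\begin{equation}
 \frac{\lambda}{\beta}=\frac{k}{r_0^2},
 \qquad\mbox{or equivalently}\qquad
 \tau(z)=\frac{\lambda}{4\pi\beta^2}.
 \label{eq:mult}
\end{equation}
Conversely, the profile (\ref{eq:rme}) is a decreasing state whenever
$k\leq r_0^2$. Indeed, $u-\rho$ is radial and harmonic for $r<r_0$, and so
vanishes for a suitable $\alpha$, while $u'=2(\lambda r^2-\beta)/r<0$ for
$r_0<r<1$.

The identities $J_0+J_2=2J_1/z$ and $(z^2J_2)'=z^2J_1$ give
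\begin{equation}
 1-k=\frac{2J_1}{zJ_2},\qquad \tau'=\frac{(1-k)^2}{2z}.
 \label{eq:tau}
\end{equation}
Thus $\tau$ increases strictly from $-\infty$ to $1/j^2$ on $(0,j]$.

\begin{property}
\label{p:prof}
Let $\beta\geq\beta_1$ and $\lambda\leq\beta$. Unless
$\lambda=\beta=\beta_1$, there is exactly one decreasing state, given by
Eqs.~(\ref{eq:rme}) and (\ref{eq:mult}). If $\lambda=\beta=\beta_1$, the
decreasing states are
\begin{equation}
 \rho=\frac1\pi+aJ_0(jr),\qquad 0<a\leq-\frac1{\pi J_0(j)} .
 \label{eq:afam}
\end{equation}
\end{property}
Suppose first that $u>0$ throughout $D$. Then $u'$ is proportional to
$J_1(\kappa r)$ and has no zero in $(0,1)$. This forces $\kappa=j$, hence
$u'(1)=0$ and $\lambda=\beta$, and we obtain Eq.~(\ref{eq:afam}).
Otherwise, the state has the form (\ref{eq:rme}) with $r_0<1$ and $z<j$.
Equation~(\ref{eq:mult}) has exactly one root $z<j$, except when
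$\lambda=\beta=\beta_1$, in which case it has none.

\section{Selection of the Index $q=1/2$}
\label{s:select}

\subsection{Absence of Metastability for the Enstrophy}

\begin{theorem}
\label{t:unique}
Let $\psi=\rho^2/2$ and $M=1$.
\begin{itemize}
\item[(a)] For every real $\beta$ and every $\lambda<\beta$, the free energy
has exactly one locally stable density $\rho_{\beta,\lambda}$. It is the
global minimizer, and it is the only decreasing state with these
multipliers.
\item[(b)] For every $\Omega>1$ and all sufficiently large $\beta$, the
free energy with $\lambda=\Omega\beta$ has a metastable state.
\end{itemize}
\end{theorem}

To prove (a), recall that a global minimizer exists. If $\beta<\beta_1$, it
is the only stationary state. It is therefore axisymmetric, and it is
decreasing by Property~\ref{p:mono}, because $u'(1)<0$. If
$\beta\geq\beta_1$, then every locally stable density is axisymmetric by
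Properties~\ref{p:var}, \ref{p:order} and~\ref{p:fast}. It is decreasing by
Property~\ref{p:mono}, and unique by Property~\ref{p:prof}.

To prove (b), we construct a layer at the wall. Choose $c\in(0,\pi/2)$ with
$\Omega(1-\cos c)>1$. Let $d=c/\kappa$, and let $A$ be the annulus
$1-d<r<1$. We take $\beta$ so large that
\begin{equation}
 \vartheta\equiv\frac{(2c/\pi)^2}{1-d}<1,\qquad
 \Omega(1-d)^2(1-\cos c)>1 .
 \label{eq:large}
\end{equation}
The one-dimensional Poincar\'e inequality gives
$\kappa^2\int_A\dtr f^2\leq\vartheta\|\nabla f\|^2$ for $f$ vanishing on
the wall. Taking $f=\Phi_h$, we find that $\beta H[h]\leq\vartheta Z[h]$
for all $h$ supported in $A$. Thus $F$ is strictly convex on densities
supported in $A$. Its minimizer $\rho$ in that class is axisymmetric, and
equals $u_+$ in $A$.

We claim that $u(1-d)<0$. Let $m(r)$ be the mass within radius $r$, so that
$u'=2\beta(\Omega r-m/r)$, which is positive in $A$. If $u(1-d)\geq0$, then
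$m'=2\pi ru$ throughout $A$, and
\[
 m''+\kappa^2m=\frac{m'}{r}+\kappa^2\Omega r^2\geq\kappa^2\Omega(1-d)^2 .
\]
Multiplying by $\sin\kappa(1-r)$ and integrating across $A$ gives
\[
 \kappa-m'(1-d)\sin c\;\geq\;\kappa\,\Omega(1-d)^2(1-\cos c),
\]
where $m'(1-d)\geq0$ is the derivative at the inner edge. This contradicts
Eq.~(\ref{eq:large}), and proves the claim. In the hole, $u$ is
$\lambda r^2$ plus a constant, so $u\leq-\delta$ there for some
$\delta>0$. Hence $\rho$ is stationary in the whole disk.

Let $h$ be an admissible perturbation with $|h|\leq\epsilon$. Write
$h=h_1+h_2$, with $h_1$ supported in $A$ and $h_2\geq0$ supported in the
hole. Since $H$ is a positive quadratic form,
\[
 \beta H[h]\leq\frac{\beta}{\vartheta}H[h_1]+\frac{\beta}{1-\vartheta}H[h_2]
 \leq Z[h_1]+{\rm const}\;\epsilon\int\dtr h_2 .
\]
Equation~(\ref{eq:exact}) now shows that $\rho$ is locally stable. However,
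$F[\rho]\geq-\Omega\beta$. A centered uniform disk of radius $1/\kappa$ has
$Z=2\beta$ and $H=\frac14+\ln\kappa$, and hence $F<\beta(2-\ln\kappa)$.
Thus $\rho$ is metastable once $\ln\kappa>2+\Omega$.

\subsection{Metastability for Every Other Entropy}

\begin{theorem}
\label{t:select}
An entropy has no metastable state, for any mass and any confining
multipliers, if and only if $\psi$ is a quadratic polynomial. At any one
mass, $q=1/2$ is the only positive Tsallis index with no metastable state
for confining multipliers.
\end{theorem}

One direction is Theorem~\ref{t:unique}(a). For the other, we show that a
confined metastable state of mass $M$ exists whenever
$\psi'''(\bar\rho)\neq0$, where $\bar\rho=M/\pi$. By
Eq.~(\ref{eq:psiq}), this also settles the Tsallis family. The mechanism is
Landau's: a cubic term preempts a continuous transition~\cite{ll}.

Let $\phi=J_0(jr)$, which has zero mean and zero slope at the wall. Two
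integrations by parts give
\[
 j^2\int\dtr\phi^3=2\int\dtr\phi|\nabla\phi|^2
 =4\pi\int_0^jds\,(sJ_1)'J_1^2=\frac{8\pi}{3}\int_0^jds\,J_1^3>0 .
\]
Take $\beta=\beta_*\equiv\beta_1\psi''(\bar\rho)$ and $\lambda=\beta M$. By
Property~\ref{p:poincare}, the quadratic terms of Eq.~(\ref{eq:unif})
cancel for $h=t\phi$, leaving
\[
 F[\bar\rho+t\phi]-F[\bar\rho]
 =\frac{t^3}{6}\,\psi'''(\bar\rho)\int\dtr\phi^3+o(t^3).
\]
We fix a small $t$ for which this is negative. By continuity, we can then
fix $\beta\in(0,\beta_*)$ so that
\begin{equation}
 F_{\beta,\beta M}[\bar\rho+t\phi]<F_{\beta,\beta M}[\bar\rho].
 \label{eq:beaten}
\end{equation}

Now let $\lambda=\beta M-\epsilon$, which is confining for $\epsilon>0$.
Let $\Pi$ denote subtraction of the mean. The first variation of $F$
vanishes at $\bar\rho+h$ if
\[
 \Pi\left[\psi'(\bar\rho+h)+\beta\Phi_h+\epsilon r^2\right]=0 .
\]
We regard this as an equation for a continuous function $h$ of zero mean.
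Its linearization at $h=0$, $\epsilon=0$ is
$h\mapsto\psi''(\bar\rho)h+\beta\Pi\Phi_h$. This is a positive multiple of
the identity plus a compact operator. It is injective by
Property~\ref{p:poincare}, since $\beta<\beta_*$, and so it is invertible.
The implicit function theorem yields solutions $h_\epsilon$ that tend to
zero uniformly with $\epsilon$.

In a fixed uniform neighborhood of $\bar\rho$ we have
$\psi''>\beta/\beta_1$, so $F$ is strictly convex there at fixed mass.
Hence $\bar\rho+h_\epsilon$ is locally stable for small $\epsilon$. By
Eq.~(\ref{eq:beaten}) and continuity, its free energy exceeds that of
$\bar\rho+t\phi$. It is therefore metastable, and the theorem is proved.

\section{Maximum Entropy at Fixed Energy and Angular Momentum}
\label{s:micro}

We now return to the problem of Ref.~\cite{bog}: to maximize $S_{1/2}$, or
equivalently to minimize $Z$, among densities with $M=1$, $L=\ell$ and
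$H=E$. By Chebyshev's inequality, a nonuniform profile has $\ell<1/2$ if it
is nonincreasing, and $\ell>1/2$ if it is nondecreasing. We thus assume
that $0<\ell<1/2$, which includes every RME profile.

The lowest possible energy is
\[
 E_0(\ell)=\tfrac14-\tfrac12\ln2\ell .
\]
It belongs to the centered uniform disk $\rho_\ell$ of radius
$\sqrt{2\ell}$. Indeed, for that disk the function $r^2/2\ell-\Phi$ is
constant inside and larger outside, so that
$H[\rho]\geq H[\rho_\ell]+H[\rho-\rho_\ell]$ for every $\rho$ with the same
$M$ and $L$.

\subsection{The Critical Energy}

We call a decreasing state {\it critical} if $\lambda=\beta$. There is none
for $\beta<\beta_1$, because the only stationary state is then uniform. The
others are listed in Property~\ref{p:prof}.

For $\beta=\beta_1$, the states (\ref{eq:afam}) have
$L=\frac12+4\pi aJ_0(j)/j^2$. They cover the range
$\ell_1\leq\ell<\frac12$, where $\ell_1=\frac12-4/j^2\approx0.228$, and
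their energy is
\begin{equation}
 E_c(\ell)=\frac34-\ell+\frac{j^2}{8}\left(\frac12-\ell\right)^2 .
 \label{eq:ec1}
\end{equation}
The constraint $\rho\geq0$ plays no role on this part of the curve, which
belongs to the linear theory~\cite{cs}.

For the profile (\ref{eq:rme}), the standard Bessel integrals give
\[
 L=r_0^2\left(1-\frac k2-\frac4{z^2}\right),\qquad
 Z=\frac{z^2(1-k)^2+8k}{8\pi r_0^2},\qquad
 H=\frac Z\beta+\frac{\lambda}{2\beta}(r_0^2-L)-\ln r_0 .
\]
The last formula follows from $\rho=u$ and $\Phi(r_0)=2\ln r_0$. The
critical states with $\beta>\beta_1$ have $r_0^2=k$ and
$\beta=1/4\pi\tau(z)$, with $j_0<z<j$. They trace the curve
\begin{equation}
 \ell=k-\frac{k^2}2-\frac{4k}{z^2},\qquad
 E_c=\frac{(1-k)^2}{2}+\frac{k^2}4+\frac{6k}{z^2}-\frac12\ln k .
 \label{eq:ec2}
\end{equation}
By Eq.~(\ref{eq:tau}),
\[
 \frac{d\ell}{dz}=\frac{1-k}{2z}\left[z^2(1-k)^2+8k-4\right].
\]
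Since $z>2$, the bracket exceeds $4k^2$. Thus $\ell$ increases from $0$ to
$\ell_1$, while $\beta$ decreases from infinity to $\beta_1$.

Each $\ell\in(0,\frac12)$ therefore has exactly one critical state
$\rho^c$, with multiplier $\beta_c(\ell)\geq\beta_1$. Its energy
$E_c(\ell)$ is given by Eq.~(\ref{eq:ec1}) or (\ref{eq:ec2}).

\begin{theorem}
\label{t:micro}
Let $0<\ell<\frac12$ and $E>E_0(\ell)$.
\begin{itemize}
\item[(a)] If $E\leq E_c(\ell)$, the maximizer of $S_{1/2}$ is unique. It
is a decreasing state, and it minimizes the free energy for its own
multipliers.
\item[(b)] If $E>E_c(\ell)$, maximizers exist, and none is axisymmetric.
Each is symmetric about a diameter, has its center of mass off the axis,
and rotates rigidly at no less than the diocotron frequency.
\item[(c)] The profile (\ref{eq:rme}), with $0<r_0\leq1$ and
$0<\kappa r_0\leq j$, maximizes $S_{1/2}$ for its own invariants if and
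only if
\[
 J_0(\kappa r_0)+r_0^2J_2(\kappa r_0)\geq0 .
\]
\end{itemize}
\end{theorem}

The critical excess energy $E_c-E_0$ is about $0.015$ at $\ell=\ell_1$. As
$\ell\to0$, it tends to $\frac14+\frac12\ln(2-8/j_0^2)\approx0.0083$. Thus
the RME principle has a finite range even for arbitrarily narrow columns.

\subsection{Below the Critical Energy}

We begin with $E=E_c$. If $\beta_c=\beta_1$, then Eq.~(\ref{eq:unif}) and
Property~\ref{p:poincare} show that the minimizers of $F_{\beta_c,\beta_c}$
are the nonnegative functions of the form
\[
 \frac1\pi+aJ_0(jr)+bJ_1(jr)\cos(\theta-\theta_0).
\]
The angular momentum fixes $a$, and the energy exceeds $E_c$ unless $b=0$.
If $\beta_c>\beta_1$, then Eq.~(\ref{eq:mult}) shows that
$\rho_{\beta_c,\lambda}\to\rho^c$ as $\lambda\uparrow\beta_c$, so $\rho^c$
again minimizes $F_{\beta_c,\beta_c}$. Any minimizer with $L=\ell$ is
axisymmetric by Properties~\ref{p:order} and~\ref{p:fast}, and decreasing
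by Property~\ref{p:mono}, so it equals $\rho^c$.

In both cases $\rho^c$ is the unique maximizer of $S_{1/2}$ at $E=E_c$. It
is also the only axisymmetric minimizer of $F_{\beta_c,\beta_c}$ with
$L=\ell$.

Next, consider $L[\rho_{\beta,\lambda}]$ for $\lambda<\beta$. It is
continuous in the multipliers, because the minimizer is unique. Different
values of $\lambda$ give different states, and adding their two minimality
inequalities shows that $L$ increases strictly with $\lambda$. Comparison
with a fixed, narrow column shows that $L\to0$ as $\lambda\to-\infty$,
uniformly for bounded $\beta$.

As $\lambda\uparrow\beta$, the limit of $L$ is $\frac12$ if
$\beta<\beta_1$. If $\beta\geq\beta_1$, it is the value in
Eq.~(\ref{eq:ec2}) at which $\tau(z)=1/4\pi\beta$. This limit exceeds
$\ell$ precisely when $\beta<\beta_c$. Hence the equation
$L[\rho_{\beta,\lambda}]=\ell$ has a solution $\lambda<\beta$ if and only
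if $\beta<\beta_c$. The solution is unique and continuous in $\beta$. We
denote the corresponding state by $\rho^\beta$.

At fixed $L=\ell$, the state $\rho^\beta$ is the unique minimizer of
$Z-\beta H$, while $\rho^c$ minimizes $Z-\beta_cH$. Adding these two
statements gives $(\beta_c-\beta)(E_c-H[\rho^\beta])>0$. We conclude that
\begin{equation}
 H[\rho]\leq E_c(\ell)\quad\mbox{for every decreasing state with }L=\ell .
 \label{eq:bound}
\end{equation}

As $\beta\to-\infty$, comparison with $\rho_\ell$ gives
$H[\rho^\beta]\leq E_0+Z[\rho_\ell]/|\beta|$, so the energy tends to
$E_0$. As $\beta\uparrow\beta_c$, the multiplier $\lambda$ stays bounded.
It has no limit point below $\beta_c$, since that would solve
$L[\rho_{\beta_c,\lambda}]=\ell$. Every weak limit of $\rho^\beta$ is thus
an axisymmetric minimizer of $F_{\beta_c,\beta_c}$ with $L=\ell$, and so
the energy tends to $E_c$.

By continuity, every $E\in(E_0,E_c)$ is the energy of some $\rho^\beta$,
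which is then the unique maximizer of $S_{1/2}$. This proves (a).

\subsection{Above the Critical Energy}

Let $E>E_c$. The densities with $M=1$ and $L=\ell$ form a convex set that
contains $\rho^c$. On this set $H$ is continuous and unbounded above, as
small off-axis disks show. The constraints can therefore be met, and weak
compactness gives a minimizer $\rho$ of $Z$.

The state $\rho^0$, with $\beta=0$, is the unique minimizer of $Z$ on this
convex set, and its energy is less than $E$. If $\rho'$ has energy greater
than $E$, then some point of the segment from $\rho^0$ to $\rho'$ has
energy $E$, and less enstrophy than $\rho'$. Hence
\begin{equation}
 M[\rho']=1,\quad L[\rho']=\ell,\quad H[\rho']>E
 \qquad\Longrightarrow\qquad Z[\rho']>Z[\rho].
 \label{eq:relax}
\end{equation}

We first show that $\rho$ is stationary. Consider the points
$(M[\rho']-1,\,L[\rho']-\ell,\,s,\,t)$ of $\mathbb R^4$, where $\rho'$ is
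any density and
\[
 s<-\int\dtr\Phi\,(\rho'-\rho),\qquad t>Z[\rho']-Z[\rho].
\]
These points form a convex set. By Eq.~(\ref{eq:relax}) and the convexity
of $H$, it does not contain the origin. A separating hyperplane provides
numbers $\alpha$, $\lambda$, $\beta\geq0$ and $\sigma\geq0$, not all zero,
such that $\rho$ minimizes $\sigma Z[\rho']-\int\dtr u\rho'$ over all
densities. Here $u$ is given by Eq.~(\ref{eq:u}).

Suppose that $\sigma=0$. Then $u\leq0$, with equality almost everywhere on
the set $\{\rho>0\}$. Thus $\lap u=4\lambda-4\pi\beta\rho$ vanishes almost
everywhere on that set. It follows that $\lambda\geq0$ and that $u$ is
subharmonic, so $u\equiv0$ by the maximum principle. Since $\rho$ is not
uniform, all the multipliers would vanish. We may therefore take
$\sigma=1$, and $\rho=u_+$. Moreover $\beta>0$, since otherwise
$\rho=\rho^0$.

Now suppose that $\rho$ is axisymmetric. Being continuous and nonuniform,
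it is not constant on $P$. The functions $1$, $r^2$ and $\Phi$ are thus
linearly independent there. We choose a bounded radial function $h_0$, with
compact support in $P$, such that
\[
 \int\dtr h_0=\int\dtr r^2h_0=0,\qquad\int\dtr\Phi h_0=1 .
\]
Then $\int\dtr\rho h_0=-\beta$. Let $h$ be bounded and odd in $x$, with
compact support in $P$, and let $c<H[h]$. For small $t$, the density
$\rho'=\rho+th+ct^2h_0$ has the correct mass and angular momentum, and
\[
 H[\rho']=E+t^2\left(H[h]-c\right)+O(t^3),\qquad
 Z[\rho']=Z[\rho]+t^2\left(Z[h]-\beta c\right)+O(t^3).
\]
Equation~(\ref{eq:relax}) gives $Z[h]\geq\beta c$, and hence
$Z[h]\geq\beta H[h]$. As in Eq.~(\ref{eq:dual}), $B$ is then nonnegative on
odd functions. By Property~\ref{p:mono} and $\ell<\frac12$, the state
$\rho$ is decreasing. This contradicts Eq.~(\ref{eq:bound}), so no
maximizer is axisymmetric.

To describe $\rho$, we use polarization~\cite{bs}. Fix a diameter, and
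split $\rho$ into even and odd parts, $\rho_e+\rho_o$. Replace $\rho_o$ by
the odd function that equals $|\rho_o|$ on one half of the disk. This only
exchanges values of $\rho$ at mirror points, so it preserves $M$, $L$ and
$Z$. Now $H=H[\rho_e]+H[\rho_o]$, and $H[\rho_o]$ is a quadratic form on
the half-disk with a strictly positive kernel. The energy therefore
increases unless $\rho_o$ has one sign on that half. By
Eq.~(\ref{eq:relax}) it must have one sign, and by the maximum principle so
does its potential. Hence $u$ is ordered, and Property~\ref{p:fast} gives
the remaining statements of (b).

Finally, by Eq.~(\ref{eq:mult}), the inequality in (c) says that
$\lambda\leq\beta$. If it holds, the profile is a decreasing state, by
Section~\ref{ss:prof}. It is then $\rho^\beta$ or $\rho^c$, and so is a
maximizer. Conversely, by (a) and (b), every axisymmetric maximizer is a
decreasing state, and its multipliers satisfy $\lambda\leq\beta$. This
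proves Theorem~\ref{t:micro}.

We note that the usual energy--Casimir argument~\cite{eht,burton} makes the
set of maximizers stable under the Euler dynamics, on both sides of $E_c$.
Take bounded initial densities that approach this set in ${\rm L}^2$, and
evaluate the corresponding solutions at arbitrary times. Since $M$, $L$,
$H$ and $Z$ are conserved, every weak limit satisfies the constraints, and
has at most the minimal enstrophy. It is therefore a maximizer. The norms
converge as well, so the convergence is strong.

\section{Conclusions}

We have replaced the stationarity of $S_{1/2}$ at the RME profiles by an
exact global statement. The profile is the unique entropy maximizer up to
the energy $E_c(\ell)$, at which it rotates at the diocotron frequency.
Beyond that energy, off-axis columns have more entropy. We have also shown
that $q=1/2$ can be identified without experimental input. Among all smooth
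entropies of the form $-\int\dtr\psi(\rho)$, it gives the only one, up to
scale and the addition of constants and the mass, for which local stability
of a confined column always implies global stability.

This characterization concerns the free energy. It does not show that
turbulent Euler dynamics reaches the maximizer. The metastable states that
we construct for other entropies are nearly uniform, so they do not exclude
other indices as descriptions of narrow columns. The uniqueness of the
off-axis maximizers up to rotation, and the hollow columns with $\ell>1/2$,
remain for future work.

\end{document}
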